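\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\title[Maximal function fields with large genus]{Uniqueness for the third largest genus and Weierstrass semigroups of maximal function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the solution of the uniqueness problem for the third largest genus: for every prime power $q\ge 7$ there is exactly one $\F_{q^2}$-maximal function field of genus $\lfloor (q^2-q+4)/6\rfloor$, up to isomorphism. This was known for $q=7$, $q=9$ and $q\ge 27$. Our proof covers all $q\ge 8$ prime to $3$ and needs no computer. It rests on showing that the curve lies on a cubic surface which the Hermitian polarity carries to its own dual. We also determine the asymptotic shape of the Weierstrass semigroups of maximal function fields over $\F_{p^2}$, $p$ prime. If the genus $g$ is large compared with $p\log\log p$, then every place has $n^2/(4g)+o(g)$ non-gaps up to $n$, for $0\le n\le 2g$.
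\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A function field $F$ of genus $g$ over $\F_{q^2}$ has at most $q^2+1+2qg$ rational places, by the Hasse--Weil bound, and it is called maximal when it has exactly this many. The basic problems about maximal function fields are to find the genera that occur and to decide how many function fields there are of each such genus.

The largest genus is $g_1=q(q-1)/2$, see \cite{Ihara}, and only the Hermitian function field attains it, see \cite{RS}. The next one is $g_2=\lfloor (q-1)^2/4\rfloor$, and it again determines the function field, see \cite{AT,FGT,KT}. Korchm\'aros and Torres \cite{KT} showed that for $q\ge7$ the third largest genus is
\[
g_3=\lfloor (q^2-q+4)/6\rfloor .
\]
(For $q\le5$ this number equals $g_1$ or $g_2$.) It is attained by a Galois subfield of index three of the Hermitian function field. In the notation of \cite{BMV3}, this subfield is
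\begin{enumerate}
\item $X_3$, given by $x^{(q+1)/3}+x^{2(q+1)/3}+y^{q+1}=0$, for $q\equiv2\pmod3$;
\item $Y_3$, given by $x^q+xy^{(q-1)/3}-y^{(2q+1)/3}=0$, for $q\equiv1\pmod3$;
\item $Z_3$, given by $x^q+x+(y+y^3+\cdots+y^{q/3})^2=0$, for $q\equiv0\pmod3$.
\end{enumerate}
Korchm\'aros and Torres asked whether there are any others. With this question in view, Beelen, Montanucci and Vicino \cite{BMV1,BMV2,BMV3} computed all Weierstrass semigroups of $X_3$, $Y_3$ and $Z_3$.

Uniqueness has been proved in three cases. Fanali, Giulietti and Platoni \cite{FGP} settled $q=7$ with the help of a computer. Beelen, Montanucci and Niemann \cite{BMN} settled $q=3^t\ge9$, and brought cubic surfaces into the subject. Ma and Wang \cite{MW} settled $q\ge27$, as part of their classification of the maximal curves of genus larger than about $q^{5/3}/2$. This leaves
\[
q\in\{8,11,13,16,17,19,23,25\}.
\]

In this paper we prove uniqueness for these values, so that the problem is now solved for every $q$; see Theorem \ref{thm:main}. For $q\equiv 2\pmod 3$ and $q\ge11$ we also obtain uniqueness for the fourth largest genus $g_3-1$, which is new for $q=11,17,23$. Only finitely many cases of these two statements are new, but the proof is short, applies to all $q\ge8$ prime to $3$, and is independent of \cite{BMN,MW}. As in \cite{BMN}, we place the curve on a cubic surface. As in \cite{MW}, we finish by pulling the Hermitian form back to a plane and factoring it. The step in between is different. The cubic surface touches the Hermitian surface at so many points of the curve that it must be projectively dual to its own conjugate, and this determines the surface.

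We then turn to Weierstrass semigroups. In the generic set of gaps of $Z_3$ found in \cite{BMV3}, the density of the gaps falls linearly from $1$ to $0$ on the interval $[0,2g]$. We show that over $\F_{p^2}$ this is forced by maximality. The same law holds at every place of every $\F_{p^2}$-maximal function field whose genus is large compared with $p\log\log p$; see Theorem \ref{thm:shape}. This range extends far below that of \cite{MW}. We do not classify the function fields in it, and our proof of the law requires $q$ to be prime.

The paper is organized as follows. In the second section we construct the cubic surface and classify the cubic surfaces with the duality property that we need. In the third section we prove that our surface has this property, and in the fourth we deduce uniqueness. The last section is devoted to Weierstrass semigroups.

\section{Preliminary results}

In this section we fix the notation and collect the facts used later. The first subsection concerns the Frobenius linear series of an arbitrary maximal function field. In the second we construct a cubic surface containing the curve, and in the third we study cubic surfaces that are dual to their conjugates.

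\subsection{The Frobenius linear series and its multiples}

Let $F$ be an $\F_{q^2}$-maximal function field of genus $g\ge2$. Let $K$ be an algebraic closure of $\F_{q^2}$ and let $\cX$ be the smooth projective curve with function field $KF$. We identify the points of $\cX$ with the places of $KF$. We write $\Phi$ for the $q^2$-th power Frobenius map and $\Omega$ for the canonical sheaf. Fix a rational place $P_0$ and put $D=(q+1)P_0$ and $\cL=\cO_\cX(D)$.

The map $\Phi$ acts on the Jacobian as multiplication by $-q$. In particular $F$ has $p$-rank zero, and
\begin{equation}\label{eq:fund}
qP+\Phi(P)\sim D\qquad\text{for all }P\in\cX,
\end{equation}
see \cite[Corollary 1.2]{FGT}. By \cite[Theorems 2.5 and 3.6]{KT1}, a subseries of $|D|$ embeds $\cX$, over $\F_{q^2}$, as a nondegenerate curve of degree $q+1$ on a Hermitian variety $\sum T_i^{q+1}=0$. We denote by $x=(x_0,x_1,\dots)$ the vector of sections of $\cL$ giving this embedding.

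For a vector $v$, we write $v^{[r]}$ for the vector of $r$-th powers of its entries and put $\bar v=v^{[q]}$. For a form $f$, we write $\bar f$ for the form whose coefficients are the $q$-th powers of those of $f$. A prime denotes the derivative with respect to a separating variable. With the usual dot product, we have
\begin{equation}\label{eq:herm}
\bar x\cdot x=\bar x\cdot x'=\bar x\cdot x''=0 .
\end{equation}

\begin{lemma}\label{lem:growth}
For $k\ge1$ put $e_k=\ell(kD)-\ell((k-1)D)-1$. Then $e_k\le q$,
\[
g=\sum_{k\ge1}(q-e_k),\qquad\text{and}\qquad e_{k+l}\ge\min\{q,e_k+e_l\}\quad\text{for all }k,l\ge1 .
\]
\end{lemma}

\begin{proof}
The first two statements follow from the Riemann--Roch theorem. The generic hyperplane section of $\cX$ is the spectrum of a separable extension $E$, of degree $q+1$, of the function field $E_0$ of the dual projective space. The variety of triples $(P,Q,H)$, with $P\ne Q$ in $\cX\cap H$, is irreducible. Hence the Galois group of $E/E_0$ is doubly transitive, and $E/E_0$ has no proper intermediate field.

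The image $V_k$ of $L(kD)\otimes E_0$ in $E$ has dimension $e_k+1$, and $V_kV_l\subseteq V_{k+l}$. By Kneser's theorem for separable extensions \cite{HLX}, we have $\dim V_kV_l\ge\dim V_k+\dim V_l-\dim E_1$, where $E_1$ is the subfield of $E$ stabilizing $V_kV_l$. If $E_1=E_0$, this gives $e_{k+l}\ge e_k+e_l$. If $E_1=E$, then $V_kV_l=E$ and $e_{k+l}=q$.
\end{proof}

The following well-known fact allows us to work over $K$.

\begin{lemma}\label{lem:descent}
Two $\F_{q^2}$-maximal function fields of genus at least two that become isomorphic over $K$ are isomorphic over $\F_{q^2}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an isomorphism of the curves over $K$. The induced map of Jacobians commutes with multiplication by $-q$, that is, with Frobenius. So $\varphi$ and its Frobenius conjugate induce the same map of Jacobians. As the genus is at least two, they are equal.
\end{proof}

\subsection{A cubic surface containing the curve}

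From here until the end of Section \ref{sec:unique}, we assume, unless stated otherwise, that $p\neq3$ and that
\begin{equation}\label{eq:range}
q\ge11\ \text{ and }\ \frac{q^2-q-2}{6}\le g\le g_3,\qquad\text{or}\qquad q=8\ \text{ and }\ g=g_3=10 .
\end{equation}

\begin{proposition}\label{prop:cubic}
We have $\ell(D)=4$, and $x$ embeds $\cX$ in the Hermitian surface of $\PP^3$. The curve $\cX$ lies on no quadric and on at least one cubic surface. Every cubic surface containing $\cX$ is irreducible and normal. If $q=8$, then $\cX$ is the complete intersection of two cubic surfaces.
\end{proposition}

\begin{proof}
A direct computation gives
\[
\sum_{k\ge1}\bigl(q-\min\{q,3k-1\}\bigr)=\left\lceil\frac{q^2-q-2}{6}\right\rceil\le g .
\]
By Lemma \ref{lem:growth}, it is therefore impossible that
\begin{equation}\label{eq:imposs}
e_k\ge\min\{q,3k-1\}\ \text{ for all $k$, with strict inequality for some $k$.}
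\end{equation}
Since $e_1\ge3$ would imply \eqref{eq:imposs}, we have $\ell(D)\le4$. As $g\ne g_1$, the curve $\cX$ is not the plane Hermitian curve. Hence $x$ is a basis of $H^0(\cL)$ with four entries, and $e_1=2$.

By \cite[Theorem 3.1]{KT}, for $q\ge 7$ a maximal curve with $\ell(D)=4$ lying on a quadric has genus $g_2$ or $(q^2-2q+3)/6$. Both values are excluded by \eqref{eq:range}. So $\cX$ lies on no quadric, $e_2\ge5$, and every cubic containing $\cX$ is irreducible.

Suppose that $q\ge11$ and that $\cX$ lies on no cubic. Then $\ell(3D)\ge20$, so $e_2+e_3\ge14$. Thus $e_2\ge6$, or $e_2=5$ and $e_3\ge9$. In both cases Lemma \ref{lem:growth} gives \eqref{eq:imposs}, a contradiction. If $q=8$, then $\ell(3D)=18$ by the Riemann--Roch theorem. So $\cX$ lies on two independent cubics and, having degree nine, it is their complete intersection.

Finally, suppose that a cubic $f=0$ containing $\cX$ is not normal. Its general plane section has at most one singular point, so it is singular along a line, say $T_0=T_1=0$. Then $f=aT_0^2+bT_0T_1+cT_1^2$ for linear forms $a,b,c$. On $\cX$, the rational section $w=aT_0/T_1$ of $\cL$ satisfies $w^2+bw+ac=0$. It is therefore regular, and so it is given by a linear form $l$. The quadratic form $aT_0-lT_1$ vanishes on $\cX$, hence it is zero. But then $T_1$ divides $a$ and $f$, a contradiction.
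\end{proof}

\subsection{Self-polar cubic surfaces}

We use the following description of normal cubic surfaces, valid in every characteristic; see \cite{Dem,HW}. Such a surface is either a cone over a smooth plane cubic, or its minimal resolution is a weak del Pezzo surface of degree three. In the first case all its lines pass through the vertex. In the second case it contains only finitely many lines, and its singularities are rational double points which together form a root subsystem of $E_6$.

Let $S$ be a normal cubic surface with equation $f=0$. We denote by $\bar S$ the normal cubic surface $\bar f=0$, so that $\bar S=\{\bar T\mid T\in S\}$. The Gauss maps of $S$ and $\bar S$, given by the gradients $\nabla f$ and $\nabla\bar f$, are denoted by $\gamma$ and $\bar\gamma$.

\begin{definition}
We call $S$ self-polar if $\nabla\bar f(\nabla f(T))$ is a multiple of $T$, possibly zero, for every point $T$ of $S$.
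\end{definition}

\begin{proposition}\label{prop:selfpolar}
Let $p\ne3$ and let $S$ be a self-polar normal cubic surface. Then $\gamma$ maps $S$ birationally onto $\bar S$, and $S$ is projectively equivalent to the surface $T_1T_2T_3=T_0^3$.
\end{proposition}

\begin{proof}
On $S$ we have $T\cdot\nabla f=0$, and so $3\bar f(\nabla f)=\nabla\bar f(\nabla f)\cdot\nabla f=0$. Thus $\gamma$ maps $S$ into $\bar S$. It is not constant, because $S$ is not a plane, so its general value is a smooth point of $\bar S$. Self-polarity now gives $\bar\gamma\circ\gamma=\mathrm{id}$, and the first claim follows. In particular $S$ is not a cone, since the Gauss image of a cone lies in a plane.

We claim that no tangent cone of $S$ is a double plane. Suppose that this happens at $O=(0:0:0:1)$. We may then write $f=T_3T_0^2-C(T_0,T_1,T_2)$. Put $c(u,v)=C(1,u,v)$. The part $T_0\ne0$ of $S$ is the graph of $c$, and on it
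\[
\gamma(u,v)=(uc_u+vc_v-c:-c_u:-c_v:1).
\]
If $p=2$, these four polynomials have degree at most two. The general plane section of $\bar S$ is then a rational curve, which contradicts the normality of $\bar S$.

Let $p\ge5$. All singular points of $S$ lie in the plane $T_0=0$, where $f$ and $\nabla f$ do not depend on $T_3$. As $S$ is normal, $O$ is the only singular point. Moreover, every line of $S$ through $O$ lies in $T_0=0$. The map $\gamma$ is an immersion at $(u,v)$ exactly when $\Delta=c_{uu}c_{vv}-c_{uv}^2$ is nonzero there. Since $\bar\gamma\circ\gamma=\mathrm{id}$, every component of the curve $\Delta=0$ is contracted by $\gamma$ to a singular point of $\bar S$. A curve contracted by $\gamma$ is a multiple component of a plane section of $S$, hence a line. On this line $\nabla f$ is a constant vector times a binary quadratic form, so the line passes through $O$ and lies in $T_0=0$. We conclude that $\Delta$ has no zeros, so it is constant.

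The cubic part of $c$ is nonzero and has vanishing Hessian, so we may take it to be $u^3$. The coefficient of $u$ in $\Delta$ is then $12$ times the coefficient of $v^2$ in $c$, so the latter is zero. This means that $f\in(T_0,T_1)^2$, which contradicts normality. The claim is proved.

Every singular point $s$ of $S$ therefore has a formal equation $uv=w^{n_s+1}$, that is, it has type $A_{n_s}$. The base scheme of $\gamma$ is defined at $s$ by the ideal $(u,v,(n_s+1)w^{n_s})$. The element $w^{n_s}$ is integral over $(u,v)$, so this ideal has multiplicity $n_s+1$. The degree formula \cite[Proposition 4.4]{Fulton} gives
\[
3=\deg\gamma\cdot\deg\bar S=12-\sum_s(n_s+1).
\]
Since $\sum n_s\le6$, there are at least three singular points. The root subsystems of $E_6$ with at least three components are
\[
3A_1,\quad 4A_1,\quad A_2+2A_1,\quad A_3+2A_1,\quad 2A_2+A_1,\quad 3A_2,
\]
and only the last one satisfies $\sum(n_s+1)=9$.

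The three singular points are not collinear, as $S$ is normal. Take them to be the coordinate points of the plane $T_0=0$. Then no monomial of $f$ is divisible by $T_1^2$, $T_2^2$ or $T_3^2$, and $T_1T_2T_3$ occurs because $f$ is irreducible. After adding multiples of $T_0$ to $T_1,T_2,T_3$, we get
\[
f=T_1T_2T_3+T_0^2(a_1T_1+a_2T_2+a_3T_3)+a_0T_0^3 .
\]
None of the three points has type $A_1$, so $a_1=a_2=a_3=0$. Finally $a_0\neq0$, and we may rescale $T_0$ so that $a_0=-1$.
\end{proof}

\section{Self-polarity of the cubic surface}

In this section we show that, under the assumption \eqref{eq:range}, the curve $\cX$ lies on a self-polar cubic surface. For $q\ge11$ this follows from two comparisons of degrees. For $q=8$ both comparisons become equalities, and we have to select the right member of a pencil.

Let $\cT\subset\cO_\cX^4$ be the subbundle of rank two given by the tangent lines of $\cX$, and let $\cN\subset\cO_\cX^4$ be its annihilator. From the exact sequence
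\[
0\to\cL^{-1}\xrightarrow{\ x\ }\cT\to\cL^{-1}\otimes\Omega^{-1}\to0
\]
we obtain $\deg\cN=\deg\cT=-2(q+1)-(2g-2)$. By \eqref{eq:herm}, $\bar x$ is a nowhere vanishing section of $\cN\otimes\cL^q$. For a cubic form $f$ vanishing on $\cX$, put
\[
y=\nabla f(x)\in H^0(\cN\otimes\cL^2),\qquad z=\nabla\bar f(y)\in H^0(\cL^4)^4 .
\]
If $z$ annihilates $\cN$, then $z$ is a section of $\cT\otimes\cL^4$. In that case we can write
\begin{equation}\label{eq:mu}
z=\lambda x+\mu x',\qquad\text{where $\mu$ defines a global section of }\cL^3\otimes\Omega^{-1}.
\end{equation}
We denote by $H_f(T)$ the matrix of second partial derivatives of $f$. It satisfies $H_f(T)T=2\nabla f(T)$.

\subsection{The case $q\ge11$}

\begin{lemma}\label{lem:key}
Let $q\ge11$ and let $f\ne0$ be a cubic form vanishing on $\cX$. Then $\bar f(y)=0$, and $z$ annihilates $\cN$.
\end{lemma}

\begin{proof}
Consider the section $A=\bar x\wedge y$ of $\det\cN\otimes\cL^{q+2}$. If $A=0$, then $y$ is the product of $\bar x$ with a section of $\cL^{2-q}$, so $y=0$. This is impossible, because the surface $f=0$ is normal. Since $2g-2\le(q+1)(q-2)/3$, the number of zeros of $A$, counted with multiplicity, is
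\begin{equation}\label{eq:degA}
a=q(q+1)-(2g-2)\ge\tfrac23(q+1)^2 .
\end{equation}

Fix $P\in\cX$. Near $P$, trivialize $\cL$ and complete $\bar x$ to a basis $\bar x,w$ of $\cN$. Then $y=u\bar x+Aw$ with $u$ regular at $P$. As $\bar f(\bar x)=f(x)^q=0$, there are functions $c_1,c_2,c_3$, regular at $P$, such that
\[
\bar f(s\bar x+tw)=c_1s^2t+c_2st^2+c_3t^3 .
\]
Evaluating this form and its derivative with respect to $s$ at $(u,A)$, we find
\begin{equation}\label{eq:local}
\bar f(y)=A(c_1u^2+c_2uA+c_3A^2),\qquad z\cdot\bar x=2c_1uA+c_2A^2 .
\end{equation}

The section $\bar f(y)$ of $\cL^6$ is thus divisible by $A$. By \eqref{eq:degA} we have $a>6(q+1)$, so $\bar f(y)=0$. Consequently $c_1u^2=-A(c_2u+c_3A)$. If $v_P(u)<v_P(A)$, this implies $v_P(c_1u)\ge v_P(A)$, and if $v_P(u)\ge v_P(A)$, the same inequality is obvious. By \eqref{eq:local}, the section $z\cdot\bar x$ of $\cL^{q+4}$ is divisible by $A^2$. By \eqref{eq:degA} again, $2a>(q+4)(q+1)$, so $z\cdot\bar x=0$. Finally $z\cdot y=3\bar f(y)=0$, and $\bar x$ and $y$ span $\cN$ at a general point.
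\end{proof}

\begin{theorem}\label{thm:polar11}
If $q\ge11$, then every cubic surface $S$ containing $\cX$ is self-polar.
\end{theorem}

\begin{proof}
Let $f=0$ be an equation of $S$. By Lemma \ref{lem:key}, Equation \eqref{eq:mu} holds.

\textbf{Case 1:} $q\ge16$. Here $2g-2\ge(q^2-q-8)/3>3(q+1)$, so $\mu=0$. Hence the $2\times2$ minors of the matrix with rows $T$ and $\nabla\bar f(\nabla f(T))$ vanish on $\cX$. They have degree five, and $q+1>15$. By B\'ezout's theorem they vanish on $S$.

\textbf{Case 2:} $q\in\{11,13\}$. The largest order of $|D|$ is $q=p$, so the other orders are $0,1,2$ by the $p$-adic criterion \cite[Corollary 1.9]{SV}. Thus $x,x',x''$ are independent, and by \eqref{eq:herm} their annihilator is spanned by $\bar x$. Since $\bar x\wedge y\ne0$, we get $y\cdot x''\ne0$. Differentiating $y\cdot x=0$ and $y\cdot x'=0$ gives $y'\cdot x=0$ and $y'\cdot x'=-y\cdot x''$. Differentiating $\bar f(y)=0$ then gives
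\[
0=z\cdot y'=-\mu\,(y\cdot x''),
\]
so $\mu=0$.

Put $\Psi=\bar f(\nabla f)$. At a point of $\cX$, the derivative of $\Psi$ in a direction $v$ tangent to $S$ is $z\cdot H_f(x)v=2\lambda\,y\cdot v=0$. So the restriction of $\Psi$ to $S$ vanishes to order at least two along $\cX$. As $\deg\Psi=6$ and $2(q+1)>18$, the form $\Psi$ vanishes on $S$. In other words, $\gamma$ maps $S$ into $\bar S$.

Suppose that the image of $\gamma$ has dimension at most one. Curves contracted by $\gamma$ are lines, so $S$ is covered by lines and is a cone over a smooth cubic. The image of $\gamma$ is then the dual of this cubic, an irreducible plane sextic, which cannot lie on $\bar S$. Hence $\gamma$ dominates $\bar S$. It is given by quadrics, so its degree is at most $12/3<p$, and it is separable. Therefore, at a general point $T$ of $S$, the vector $\nabla f(T)$ and the vectors $H_f(T)v$ with $\nabla f(T)\cdot v=0$ span a space of dimension three. This space is annihilated by $T$. Since $\Psi$ vanishes on $S$, it is also annihilated by $\nabla\bar f(\nabla f(T))$. So these two vectors are proportional.
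\end{proof}

\subsection{The case $q=8$}

In this subsection $q=8$ and $g=10$. Let $f_1,f_2$ be a basis, defined over $\F_{64}$, of the pencil of cubic forms vanishing on $\cX$, and put $y_i=\nabla f_i(x)$. As $\cX$ is a smooth complete intersection, $y_1$ and $y_2$ trivialize $\cN\otimes\cL^2$. Hence
\begin{equation}\label{eq:A12}
\bar x=A_2y_1+A_1y_2,
\end{equation}
where $A_1,A_2\in H^0(\cL^6)$ have no common zero. In particular, the function $A_1/A_2$ has degree $54$.

Let $f$ be in the pencil. The binary cubic $\bar f(sy_1+ty_2)$ has coefficients in $H^0(\cL^6)$ and vanishes at $(A_2,A_1)$. By Gauss's lemma,
\begin{equation}\label{eq:Qf}
\bar f(sy_1+ty_2)=(sA_1+tA_2)\,Q_f(s,t),
\end{equation}
where the quadratic form $Q_f$ has coefficients in $H^0(\cO_\cX)=K$.

The semilinear map $f\mapsto Q_f$ is injective. Indeed, if $f\ne0$ and $Q_f=0$, then the normal cubic $\bar f=0$ contains the duals of all tangent lines of $\cX$. These dual lines must then pass through a common point, so that all tangent lines of $\cX$ lie in one plane, which is absurd. The forms $Q_f$ therefore make up a space of dimension two.

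In characteristic two, only the square-free monomials of a cubic form $f$ contribute to $H_f$. If $n_f$ is the vector whose $i$-th entry is the coefficient of $\prod_{j\ne i}T_j$ in $f$, then
\begin{equation}\label{eq:hess2}
w\cdot H_f(T)v=\det(n_f,T,v,w).
\end{equation}

\begin{lemma}\label{lem:squares}
Every form $Q_f$ is the square of a linear form.
\end{lemma}

\begin{proof}
Suppose not. The squares among the $Q_f$ then form a space of dimension one. So all points $(s:t)\in\PP^1(K)$ but one are simple roots of some $Q_f$. For such a point, put $e=sf_1+tf_2$ and $y=\nabla e(x)$. By \eqref{eq:Qf}, we have $\bar f(y)=0$, and at a general point of $\cX$ the kernel of $\nabla\bar f(y)$ on $\cN$ is spanned by $y$.

By \eqref{eq:hess2}, the vector $y'=H_e(x)x'$ lies in $\cN$ and annihilates $n_e$. Differentiating $\bar f(y)=0$ shows that $y'$ is a multiple of $y$. If $y'\ne0$, it follows that $n_e\cdot y=0$. If $y'=0$, then $n_e\in\langle x,x'\rangle$, and again $n_e\cdot y=0$. As $(s:t)$ varies, this gives
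\[
n_{f_1}\cdot y_1=n_{f_2}\cdot y_2=0,\qquad n_{f_1}\cdot y_2=n_{f_2}\cdot y_1=:m .
\]
By \eqref{eq:A12}, $n_{f_i}\cdot\bar x=mA_i$ for $i=1,2$. If $m\ne0$, then $A_1/A_2$ is an eighth power, although its degree is $54$. So $m=0$, and $n_{f_1}=n_{f_2}=0$ because $\cX$ is nondegenerate. Every member $e$ of the pencil can thus be written as
\[
e(T)=T\cdot M_eT^{[2]},\qquad\text{with}\qquad\nabla e(T)=M_eT^{[2]},
\]
for a matrix $M_e$ depending linearly on $e$.

Let $e\ne0$ be a member with $\det M_e=0$. The surface $e=0$ is normal and is smooth along $\cX$. So $M_e$ has rank three, and its kernel is spanned by $v^{[2]}$ for a singular point $v\notin\cX$. By \eqref{eq:Qf}, there is a member $f\ne0$ with $\bar f(M_ex^{[2]})=0$. The polynomial $\bar f(M_eT^{[2]})$ is nonzero, since $\bar f$ is irreducible. It is the square of a cubic form, which vanishes on $\cX$ and defines a cone with vertex $v$. Up to a scalar, $e$ is the only member of the pencil vanishing at $v$. Hence $e=0$ is this cone, and $v^{\mathsf T}M_e=0$.

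For a member $e^*$ independent of $e$, the derivative of $\det(M_e+\tau M_{e^*})$ at $\tau=0$ is now a nonzero multiple of $v\cdot M_{e^*}v^{[2]}=e^*(v)\ne0$. So the binary quartic $\det M_e$ has four distinct roots, and the pencil contains four cones, with vertices $v_0,\dots,v_3$. For $i\ne j$, the expression $v_i\cdot M_ev_j^{[2]}$ vanishes when $e$ is the $i$-th or the $j$-th cone, hence for all $e$. For $i=j$ it vanishes only when $e$ is the $i$-th cone. It follows that the $v_i$ form a basis in which all members of the pencil are diagonal. After scaling, $\cX$ has affine equations
\[
w_1^3=1+u^3,\qquad w_2^3=\alpha+u^3,\qquad\alpha\in K\setminus\{0,1\}.
\]
The differentials
\[
\omega_1=\frac{u\,du}{(w_1w_2)^2},\qquad
\omega_2=\frac{du}{w_1w_2}=\frac{(\alpha+(1+\alpha)u^3+u^6)\,du}{(w_1w_2)^4}
\]
are regular by adjunction. The Cartier operator sends $\omega_1$ to $\omega_2$ and $\omega_2$ to $\sqrt{1+\alpha}\,\omega_1$. So it is not nilpotent, contrary to the fact that $F$ has $2$-rank zero.
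\end{proof}

\begin{theorem}\label{thm:polar8}
If $q=8$, then some cubic surface containing $\cX$ is self-polar.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:squares}, $Q_{f_i}=l_i^2$ for independent linear forms $l_1,l_2$. Differentiating \eqref{eq:Qf} with respect to $s$ and $t$ at $(A_2,A_1)$, and using $\nabla\bar f_i(\bar x)=\bar y_i$, we obtain
\[
\bar y_i\cdot y_j=l_i(A_2,A_1)^2A_j,\qquad i,j\in\{1,2\}.
\]
At a rational place, the left-hand sides form a Hermitian matrix, and the right-hand sides show that it has rank one. Hence $(l_1(A_2,A_1)^2:l_2(A_2,A_1)^2)=(A_1^8:A_2^8)$ there. In other words, the value of $(A_2:A_1)$ at any rational place is a root of the nonzero quintic $s^4l_1(s,t)+t^4l_2(s,t)$.

There are $225$ rational places, so $(A_2:A_1)$ is constant on a set $\Sigma$ of $45$ of them. After a change of the basis $f_1,f_2$ over $\F_{64}$, we may assume that $A_1$ vanishes on $\Sigma$. Then $l_1(1,0)=0$, so $\bar f_1(sy_1+ty_2)$ is divisible by $t^2$. This says that $z=\nabla\bar f_1(y_1)$ annihilates $\cN$, and \eqref{eq:mu} holds. At a point of $\Sigma$ the vector $y_1$ is a multiple of $\bar x$. So $z$ is a multiple of $\nabla\bar f_1(\bar x)=\bar y_1$, and hence of $x^{[64]}=x$. Thus $\mu$ vanishes on $\Sigma$. Since $\cL^3\otimes\Omega^{-1}$ has degree nine, $\mu=0$.

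A smooth complete intersection is projectively normal. Hence there are a cubic form $\Lambda$ and constant matrices $B_1,B_2$ such that
\begin{equation}\label{eq:B}
\nabla\bar f_1(\nabla f_1(T))=\Lambda(T)\,T+f_1(T)B_1T+f_2(T)B_2T .
\end{equation}
Fix a point of $\cX$ and a vector $v$ with $y_1\cdot v=0$ and $y_2\cdot v\ne0$ at that point. Put $\zeta=H_{f_1}(x)v$ and $w=H_{\bar f_1}(y_1)\zeta$. Differentiating \eqref{eq:B} in the direction $v$ gives
\[
w\equiv(y_2\cdot v)\,B_2x\pmod{\langle x,v\rangle}.
\]
By \eqref{eq:hess2}, the vectors $y_1$ and $\zeta$ both annihilate $x$, $v$ and $w$. If $y_1$ and $\zeta$ are independent, this forces $w\in\langle x,v\rangle$. If they are dependent, then $w=0$ by \eqref{eq:hess2}. In both cases $B_2x\in\langle x,v\rangle$, and varying $v$ we get $B_2x\in\langle x\rangle$. So every point of the irreducible nondegenerate curve $\cX$ is an eigenvector of $B_2$, and $B_2$ is scalar. By \eqref{eq:B}, the surface $f_1=0$ is self-polar.
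\end{proof}

\section{Uniqueness for the third largest genus}\label{sec:unique}

We now use the self-polar cubic surface to recover the Hermitian curve above $\cX$. Let $\omega\in K$ be a primitive cube root of unity, and let $\sigma$ be the automorphism of $\PP^2$ given by $u_i\mapsto\omega^iu_i$ for $i=1,2,3$. For a permutation $\pi$ of $\{1,2,3\}$, define the plane curve
\[
C_\pi:\quad u_1u_{\pi(1)}^q+u_2u_{\pi(2)}^q+u_3u_{\pi(3)}^q=0 .
\]
It is smooth of degree $q+1$, and it is a model over $K$ of the Hermitian curve.

\begin{proposition}\label{prop:cover}
Assume that $p\neq 3$ and that \eqref{eq:range} holds. Then $\cX\cong C_\pi/\langle\sigma\rangle$ for some $\pi$ such that $\sigma$ preserves $C_\pi$. If $\pi$ moves $\nu$ letters, then $g=(q^2-q+4-2\nu)/6$. In particular, $F$ is determined by $q$ and $g$ up to isomorphism.
\end{proposition}

\begin{proof}
By Theorems \ref{thm:polar11} and \ref{thm:polar8}, $\cX$ lies on a self-polar cubic surface $S$. By Proposition \ref{prop:selfpolar}, the Hermitian polarity, which sends a point $T$ to the plane with coefficients $\bar T$, maps $S$ onto its dual surface $S^\vee$.

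Choose new coordinates over $K$ in which $S$ is given by $T_1T_2T_3=T_0^3$. The polarity takes the form $T\mapsto M\bar T$ for an invertible matrix $M$, and $\cX$ lies on the surface $T\cdot M\bar T=0$. The map $T\mapsto\bar T$ now preserves $S$, so $M(S)=S^\vee$. The dual surface has equation $27T_1T_2T_3+T_0^3=0$, and it is the image of $S$ under $\mathrm{diag}(-3,1,1,1)$. A projectivity preserving $S$ preserves the plane $T_0=0$ through its singular points, and permutes the planes $T_1=0$, $T_2=0$, $T_3=0$, which make up the tangent cones. Therefore, up to a scalar,
\[
T\cdot M\bar T=\sum_{i=1}^3c_iT_iT_{\pi(i)}^q-3T_0^{q+1}
\]
for a permutation $\pi$ and constants with $c_1c_2c_3=1$.

The morphism $\rho=(u_1u_2u_3:u_1^3:u_2^3:u_3^3)$ identifies $S$ with $\PP^2/\langle\sigma\rangle$, and it is \'etale outside the three coordinate points. Choose $b_i$ with $b_i^3=c_i$ and $b_1b_2b_3=1$, and put $t_i=b_iu_iu_{\pi(i)}^q$. Then
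\[
\rho^*(T\cdot M\bar T)=t_1^3+t_2^3+t_3^3-3t_1t_2t_3=\prod_{j=0}^2\bigl(t_1+\omega^jt_2+\omega^{2j}t_3\bigr).
\]
Each factor defines a smooth curve of degree $q+1$, and one of these curves, say $C$, is mapped onto $\cX$. Since $\rho$ is given by cubics and $\deg\cX=q+1$, the map $C\to\cX$ has degree three. Hence $\sigma$ preserves $C$ and $\cX=C/\langle\sigma\rangle$.

The endomorphism $(d_i)\mapsto(d_id_{\pi(i)}^q)$ of $(K^*)^3$ has finite kernel, so it is surjective. A diagonal change of coordinates, which commutes with $\sigma$, therefore carries $C$ to $C_\pi$. The fixed points of $\sigma$ are the coordinate points, and the $i$-th one lies on $C_\pi$ exactly when $\pi(i)\ne i$. The Hurwitz formula gives $q^2-q-2=3(2g-2)+2\nu$, as claimed.

So $g$ determines the conjugacy class of $\pi$. Permutations of the coordinates normalize $\langle\sigma\rangle$, so conjugate permutations give isomorphic quotients. The last statement now follows from Lemma \ref{lem:descent}.
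\end{proof}

\begin{theorem}\label{thm:main}
Let $q\ge7$ be any prime power, and let $F$ be an $\F_{q^2}$-maximal function field of genus $\lfloor(q^2-q+4)/6\rfloor$. Then $F$ is isomorphic over $\F_{q^2}$ to $X_3$, $Y_3$ or $Z_3$, according as $q\equiv2$, $1$ or $0\pmod3$.
\end{theorem}

\begin{proof}
For $q\ge8$ prime to $3$, this follows from Proposition \ref{prop:cover}. The uniqueness of the $\F_{49}$-maximal function field of genus $7$ is the main result of \cite{FGP}. The uniqueness of the $\F_{q^2}$-maximal function field of genus $q(q-1)/6$ for $q=3^t\ge9$ is \cite[Theorem 1.1]{BMN}.
\end{proof}

\begin{corollary}
Let $q\equiv2\pmod3$ and $q\ge11$. Up to isomorphism, there is exactly one $\F_{q^2}$-maximal function field of the fourth largest genus $(q^2-q-2)/6$.
\end{corollary}

\begin{proof}
Such a function field exists by \cite[Theorem 5.1]{GSX}, and it is unique by Proposition \ref{prop:cover}.
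\end{proof}

\section{Weierstrass semigroups of maximal function fields over \texorpdfstring{$\F_{p^2}$}{F\_p\^2}}

In this section $q=p$ is a prime, and we drop the assumption \eqref{eq:range}. Our aim is to estimate, for every place $P$ of $KF$, the number $\ell(nP)$ of elements of the Weierstrass semigroup $H(P)$ that are at most $n$. We write
\[
h_k=\ell(kD)\qquad\text{and}\qquad\eta_k=h_k-h_{k-1}.
\]
The main step is a Wronskian inequality in the style of St\"ohr and Voloch \cite{SV}, in which only the orders smaller than $q$ are used.

\begin{lemma}\label{lem:wronskian}
Let $q$ be prime and let $1\le k\le(2g-2)/(q+1)$. Then
\[
\eta_k(\eta_k+1)(g-1)\ge q(q+1)\,h_{k-1}.
\]
\end{lemma}

\begin{proof}
If $(k-1)D$ is nonspecial, then $\eta_k=q+1$ and $h_{k-1}\le g-1$, and there is nothing to prove. Suppose that it is special. By \eqref{eq:fund}, for all but finitely many $P$ we have
\[
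\ell(kD-qP)=\ell((k-1)D+\Phi(P))=h_{k-1}.
\]
So exactly $\eta:=\eta_k$ of the orders of $|kD|$ are smaller than $q$. Since $q$ is prime, these orders are $0,1,\dots,\eta-1$, by the $p$-adic criterion \cite[Corollary 1.9]{SV}.

For $P\in\cX$, the section $\bar x(P)\cdot x$ of $\cL$ is nonzero. By \eqref{eq:herm} it equals $(x(P)-x)^{[q]}\cdot x$ near $P$, so it vanishes there to order at least $q$. Multiplication by these sections embeds $H^0(\cL^{k-1})\otimes\cL^{-q}$ as a subbundle of $H^0(\cL^k)\otimes\cO_\cX$. The quotient bundle $\mathcal W$ has rank $\eta$ and degree $q(q+1)h_{k-1}$.

Let $\mathcal P$ be the bundle of principal parts of order $\eta-1$ of $\cL^k$. As $\eta\le q$, the Taylor expansion map $H^0(\cL^k)\otimes\cO_\cX\to\mathcal P$ factors through $\mathcal W$. It is generically surjective, because $0,\dots,\eta-1$ are orders. The bundles $\mathcal W$ and $\mathcal P$ have the same rank, so
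\[
q(q+1)h_{k-1}\le\deg\mathcal P=\eta k(q+1)+\eta(\eta-1)(g-1).
\]
The lemma follows, since $k(q+1)\le2(g-1)$.
\end{proof}

Lemma \ref{lem:wronskian} says that $\sqrt{h_k}$ increases by at least about $q/(2\sqrt g)$ at each step. After about $2g/q$ steps it is still at most $\sqrt g$. So it must increase at almost exactly this rate throughout. The next theorem makes this precise.

\begin{theorem}\label{thm:shape}
There is an absolute constant $C$ with the following property. Let $q$ be a prime and let $F$ be an $\F_{q^2}$-maximal function field of genus $g\ge2q$. Then, for every place $P$ of $KF$ and every integer $n$ with $0\le n\le2g$,
\[
\left|\,\#\bigl(H(P)\cap[0,n]\bigr)-\frac{n^2}{4g}\,\right|\le C\,q\left(\log\frac gq+\log\log q\right).
\]
\end{theorem}

\begin{proof}
We have $2q\le g\le q(q-1)/2$, so $q\ge5$. Put
\[
m=\left\lfloor\frac{2g-2}{q+1}\right\rfloor,\qquad c=\frac{q(q+1)}{g-1},\qquad v_k=\sqrt{h_k/c}.
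\]
The bounds on $g$ give
\begin{equation}\label{eq:bounds}
2\le c\le q,\qquad cm\le2q,\qquad m\le q,\qquad g/q\le m/2+1 .
\end{equation}
For $1\le k\le m$, Lemma \ref{lem:wronskian} reads $\eta_k(\eta_k+1)\ge c^2v_{k-1}^2$. Hence $\eta_k\ge cv_{k-1}/\sqrt2$ and $\eta_k\ge cv_{k-1}-1/2$, and so
\begin{equation}\label{eq:rec}
v_k^2\ge v_{k-1}^2+v_{k-1}/\sqrt2\qquad\text{and}\qquad v_k^2\ge\bigl(v_{k-1}+\tfrac12\bigr)^2-\tfrac12 .
\end{equation}

The first inequality implies $2v_k\ge\sqrt{2v_{k-1}}$. As $2v_0\ge1/q$, we get $v_k\ge1/4$ for $k_0\le k\le m$, where $k_0=\lceil\log_2\log_2q\rceil$. When $v_{k-1}\ge1/4$, the same inequality gives $v_k\ge v_{k-1}+1/5$. Hence $v_{k-1}\ge(k-k_0)/5$ for $k_0<k\le m$. For these $k$, the second inequality in \eqref{eq:rec} yields
\[
v_k-v_{k-1}\ge\frac12-\frac1{2v_{k-1}+1}\ge\frac12-\frac{5}{2(k-k_0)+5}.
\]
The sequence $(v_k)$ is increasing. Summing, we obtain for $0\le j\le k\le m$
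\[
v_k-v_j\ge\frac{k-j}{2}-E,\qquad\text{where}\quad E=\frac{k_0}{2}+\frac52\log(m+1).
\]

On the other hand $h_m\le g$, because $\deg(mD)\le2g-2$. Therefore $v_m\le g/q\le m/2+1$. Applying the last display to the pairs $(0,k)$ and $(k,m)$, we find $|v_k-k/2|\le E+1$. By \eqref{eq:bounds}, it follows that
\begin{equation}\label{eq:hk}
\left|h_k-\frac{ck^2}{4}\right|\le c(E+1)(m+1)\le3q(E+1),\qquad0\le k\le m .
\end{equation}

Now let $P$ and $n$ be given, and put $k=\min\{m,\lfloor n/q\rfloor\}$. By \eqref{eq:bounds}, $0\le n-kq\le2q$. Equation \eqref{eq:fund} gives $kqP\sim kD-k\Phi(P)$, so that $h_k-k\le\ell(kqP)\le h_k$. Hence $|\ell(nP)-h_k|\le2q$. Moreover,
\[
0\le\frac{n^2}{4g}-\frac{(kq)^2}{4g}\le2q\qquad\text{and}\qquad
0\le\frac{ck^2}{4}-\frac{(kq)^2}{4g}=\frac{(kq)^2}{4g}\cdot\frac{g+q}{q(g-1)}\le q .
\]
Together with \eqref{eq:hk}, this gives $|\ell(nP)-n^2/(4g)|\le q(3E+7)$. Since $m+1\le3g/q$, the theorem follows.
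\end{proof}

\begin{corollary}
Consider a sequence of $\F_{p^2}$-maximal function fields, with $p$ a varying prime, for which $g/(p\log\log p)\to\infty$. Then, uniformly over all places $P$, the largest gap at $P$ is $(2-o(1))g$ and the sum of the gaps at $P$ is $(2/3+o(1))g^2$.
\end{corollary}

\begin{proof}
The number of gaps larger than $n$ is $g-n-1+\ell(nP)$. By Theorem \ref{thm:shape}, it equals $g(1-n/(2g))^2+o(g)$ for $0\le n\le2g$. This proves the first statement, and summing over $n$ proves the second.
\end{proof}

\begin{remark}
The primality of $q$ was used only to ensure that the orders of $|kD|$ smaller than $q$ are consecutive integers. Theorem \ref{thm:shape} therefore holds for any prime power $q$ and any maximal function field with this property. We do not know whether it holds for all prime powers without this assumption.
\end{remark}

\end{document}
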